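\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\spec}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimB}{\dim_{\mathrm B}}
\newcommand{\ldim}{\underline{\dim}_{\mathrm B}}
\newcommand{\udim}{\overline{\dim}_{\mathrm B}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\DeclareMathOperator{\capacity}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
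\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Prescribing Spectra and Computing Their Size]{Prescribing Spectra and Computing Their Size:\\ Sharp Bounds for Limit-Periodic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colbrook, Embree, and Fillman gave algorithms for the measure, capacity, gap count, and fractal dimensions of the spectrum of a self-adjoint operator. These algorithms use at most three successive limits, and start either from certified covers of the spectrum or from upper bounds on the distance to it. In the second scenario, optimality rested on diagonal operators.

We prove that, in both scenarios, the algorithms are optimal already for limit-periodic Schr\"odinger operators whose potential can be read exactly. We then extend the classification beyond three limits. In the second scenario, recognizing Cantor spectrum takes exactly three limits, and deciding whether the box-counting dimension exists takes exactly four. No finite number of limits computes the packing dimension, even when periodic approximations with a known error rate are supplied. The lower bounds come from a sharp inverse spectral theorem: a compact subset of the line has a dilate that is the spectrum of a limit-periodic Schr\"odinger operator on $\ell^2(\Z)$ if and only if it has positive logarithmic capacity near each of its points.
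\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The spectrum of an aperiodic Hamiltonian is often a fractal. The Fibonacci Hamiltonian \cite{Suto} and the almost Mathieu operator \cite{AJ} have Cantor spectrum, and for some extended Harper operators the box-counting dimension of the spectrum does not exist \cite{BJK}. Such features are commonly explored numerically before anything is proved. It is therefore useful to know which of them an algorithm can recover from a discrete Schr\"odinger operator
\[
[H_V\psi](n)=\psi(n-1)+\psi(n+1)+V(n)\psi(n),\qquad \psi\in\ell^2(\Z).
\]

The Solvability Complexity Index (SCI) hierarchy \cite{Hansen,BCHNS} measures the difficulty of such a task by the number of successive limits it requires. Colbrook, Embree, and Fillman \cite{CEF} placed several notions of spectral size in this hierarchy. They distinguished a scenario \textbf{(S1)}, in which covers of the spectrum are available with error bounds, from a weaker scenario \textbf{(S2)}, in which one has only convergent upper bounds on the distance to the spectrum.

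Their lower bounds under \textbf{(S2)} come from diagonal operators \cite{Colbrook}, whose spectra are arbitrary compact sets. Schr\"odinger spectra are more constrained: for example, they have capacity at least one. If the potential is almost periodic, then every local pattern recurs, so a defect cannot simply be hidden far from the origin. This leads to the following question.

\begin{quote}
\textbf{Problem:} \emph{Does almost periodic Schr\"odinger structure make the size of the spectrum easier to compute? Can every standard notion of size be computed with finitely many limits?}
\end{quote}

We answer both questions in the negative. To do so, we determine which sets are, up to dilation, spectra of limit-periodic operators.

\subsection{Contributions and roadmap}

A real potential is \emph{limit-periodic} if it is a uniform limit of periodic potentials. Let $L$ be the absolute constant fixed in Example~\ref{ex:trees}, and set
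\begin{align*}
\Omega_1&=\{H_V: |V(n)-V(m)|\le L2^{-j}\text{ whenever $j\geq 0$ and $2^j$ divides $n-m$}\},\\
\Omega_2&=\{H_V: V\text{ is limit-periodic}\}.
\end{align*}
Thus $\Omega_1\subset\Omega_2$. Algorithms on these classes may read the exact values $V(n)$. With this information, $\Omega_1$ satisfies \textbf{(S1)} and $\Omega_2$ satisfies \textbf{(S2)}. The notation in our main theorem is recalled in Section~\ref{sec:prelim}.

\begin{table}[t]
\caption{Classification of spectral size. Entries $\Sigma_k^A$ and $\Pi_k^A$ use $k$ limits, and $\Delta_2^A$ uses one. The upper bounds in rows 1--7 are those of \cite{CEF}. Rows 8--12 are not classified there.}
\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|l|c|c|}
\hline
&\textbf{Quantity or question about the spectrum}&\textbf{(S1)}, $\Omega_1$&\textbf{(S2)}, $\Omega_2$\\
\hline\hline
1&Number of connected components&$\Sigma_1^A$&$\Sigma_2^A$\\
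2&Lebesgue measure. Is it an interval?&$\Pi_1^A$&$\Pi_2^A$\\
3&Capacity&$\Pi_1^A$&$\Pi_2^A$\\
4&$\dimB$, on the subclass where it exists&$\Delta_2^A$&$\Pi_2^A$\\
5&$\dimH$ and $\ldim$&$\Sigma_2^A$&$\Sigma_3^A$\\
6&$\udim$&$\Pi_2^A$&$\Pi_2^A$\\
7&Measure zero? Infinitely many components?&$\Pi_2^A$&$\Pi_3^A$\\
\hline
8&Cantor set? $\dimH=0$? $\ldim=0$?&$\Pi_2^A$&$\Pi_3^A$\\
9&$\udim=1$?&$\Pi_2^A$&$\Pi_2^A$\\
10&$\udim=0$?&$\Pi_3^A$&$\Pi_3^A$\\
11&Does $\dimB$ exist? $\dimH=1$? $\ldim=1$?&$\Pi_3^A$&$\Pi_4^A$\\
12&Packing dimension $\dimP$. Is it $0$? Is it $1$?&$\infty$&$\infty$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[Sharp classification]\label{thm:main}
The finite entries in the two columns of Table~\ref{tab} hold for every class of bounded self-adjoint operators satisfying \textup{\textbf{(S1)}} and \textup{\textbf{(S2)}}, respectively. Every entry is sharp already on $\Omega_1$ and $\Omega_2$, respectively:
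\begin{itemize}
\item a problem marked $\Sigma_k^A$ or $\Pi_k^A$ does not lie in $\Delta_k^G$;
\item the problem marked $\Delta_2^A$ does not lie in $\Sigma_1^G\cup\Pi_1^G$;
\item a problem marked $\infty$ does not lie in $\Delta_k^G$ for any $k$.
\end{itemize}
\end{theorem}

One problem from \cite{CEF} is absent from the table, namely whether the capacity vanishes. For Schr\"odinger operators on $\ell^2(\Z)$ the answer is always no \cite{Simon}. All the lower bounds except row 3 also hold on $\ell^2(\Z^d)$; see Corollary~\ref{cor:Zd}.

Call a non-empty compact set $K\subset\R$ \emph{locally non-polar} if $\capacity(K\cap[y-r,y+r])>0$ for all $y\in K$ and $r>0$.

\begin{theorem}[Spectra up to dilation]\label{thm:spectra}
For a non-empty compact set $K\subset\R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is locally non-polar.
\item[(ii)] For every sufficiently large $\lambda$, there is a limit-periodic $V$ with $\spec(H_V)=\lambda K$.
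\item[(iii)] For some $\lambda>0$, the set $\lambda K$ is the almost sure spectrum of an ergodic family of bounded Schr\"odinger operators on $\ell^2(\Z)$.
\end{enumerate}
\end{theorem}

The new implication is (i)$\Rightarrow$(ii). The necessity of (i) is a standard consequence of the Thouless formula; compare \cite{Simon}.

Section~\ref{sec:upper} proves the upper bounds, which follow quickly from \cite{CEF}. In Section~\ref{sec:inverse}, we construct operators with prescribed eigenvalues and prove Theorem~\ref{thm:spectra}. The key is an exact formula that expresses eigenvector entries as averages of products of inverse eigenvalue differences. Section~\ref{sec:lower} runs this construction in families, arranged so that each value of the potential reveals only finitely much about the parameter. Lower bounds for sets then become lower bounds for operators. We end with some open questions.

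\subsection{Connections with previous work}

The lower bounds under \textbf{(S1)} in \cite{CEF} concern algorithms that read only approximations to the spectrum. Their proof alternates between periodic potentials and the limit-periodic potentials with thin spectrum that originate in work of Avila \cite{Avila}. This dichotomy cannot rule out towers with two limits, because two limits suffice to decide whether a potential is periodic. We need aperiodic potentials on both sides of the dichotomy.

Proving SCI lower bounds by embedding complete Borel sets is a technique of Colbrook \cite{Colbrook}. Colbrook and Coote \cite{CC} recently obtained sharp bounds for the spectral \emph{types} of continuum Schr\"odinger operators, using Gelfand--Levitan inverse theory for the singular continuous part. Sorg \cite{Sorg} obtains infinite SCI for a disjoint union of Koopman problems of increasing height.

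For compact sets themselves, Mattila and Mauldin \cite{MM} determined the Baire classes of dimension functions and proved that packing dimension is not Borel measurable. Row 12 shows that their phenomenon occurs among the spectra of $\Omega_1$. Marcone and Valenti \cite{MV} classified threshold problems for the Hausdorff dimension of closed sets, and Downey, Jockusch, and Schupp \cite{DJS} studied the complexity of densities of enumerable sets of integers. Our encodings in Section~\ref{sec:lower} are in the spirit of these works.

The closest predecessors of Theorem~\ref{thm:spectra} are due to Craig \cite{Craig} and P\"oschel \cite{Poschel}, who used KAM iterations to construct strongly coupled operators with prescribed eigenvalues; see also \cite{DG,DFLip}. P\"oschel's theorem applies on $\Z^d$. It assumes a lower bound on each difference $|\xi_{k+m}-\xi_k|$ of prescribed eigenvalues, uniform in $k$ and subject to a summability condition in $m$. We work on $\Z$ and bound only \emph{products} of differences, which is what allows us to reach every locally non-polar set. We borrow from \cite{Poschel} the strategy of prescribing a limit-periodic sequence of eigenvalues, as well as the sequence \eqref{eq:u}.

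\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{The SCI hierarchy}

We follow the conventions of \cite[Section 2]{CEF}. A computational problem $\{\Xi,\Omega,\mathcal M,\Lambda\}$ consists of an input class $\Omega$, a metric space $\mathcal M$, a function $\Xi:\Omega\to\mathcal M$, and a set $\Lambda$ of evaluation functions on $\Omega$. For $\Omega_1$ and $\Omega_2$, the evaluations are $H_V\mapsto V(n)$, $n\in\Z$. Decision problems take values in $\{0,1\}$, with $1$ meaning yes. Component counts take values in the one-point compactification $\N\cup\{\infty\}$, where $\N=\{1,2,\dots\}$.

A \emph{general algorithm} is a map $\Gamma:\Omega\to\mathcal M$ that assigns to each input $A$ a finite set of evaluations, such that any input agreeing with $A$ on this set is assigned the same set and the same output. An \emph{arithmetic algorithm} is one that uses only finitely many arithmetic operations and comparisons. Superscripts $G$ and $A$ refer to these two types. A \emph{tower of height $k$} is a family of algorithms with
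\[
\Xi(A)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(A)\qquad\forall A\in\Omega,
\]
where all the inner limits exist. For $k\ge1$, the class $\Delta_{k+1}$ consists of the problems with a tower of height $k$. Such a problem lies in $\Sigma_k$ if the last limit can be taken non-decreasing, and in $\Pi_k$ if it can be taken non-increasing. The class $\Delta_1$ requires one limit with error at most $2^{-n}$ at step $n$.

\subsection{The two scenarios}

Let $\Omega$ be a class of bounded self-adjoint operators. The assumptions of \cite{CEF} ask for arithmetic algorithms that produce the following data.
\begin{itemize}
\item[\textbf{(S1)}] Sets $\Gamma_n^{\spec}(A)\supset\spec(A)$, each a finite disjoint union of compact intervals that all meet $\spec(A)$, together with bounds tending to zero on their Hausdorff distance to $\spec(A)$.
\item[\textbf{(S2)}] Numbers $\Phi_n(z,A)\ge\dist(z,\spec(A))$ that converge to $\dist(z,\spec(A))$, locally uniformly in $z\in\R$.
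\end{itemize}
The first assumption implies the second. The second holds for all bounded discrete Schr\"odinger operators \cite[Section 5.3]{CEF}, and hence for $\Omega_2$.

For $H_V\in\Omega_1$, let $V^{(j)}$ be the $2^j$-periodic potential that agrees with $V$ on $[-2^{j-1},2^{j-1})$. Then $\|V-V^{(j)}\|_\infty\le L2^{-j}$, so the two spectra are within Hausdorff distance $L2^{-j}$. The band edges of $H_{V^{(j)}}$ are eigenvalues of two finite Hermitian matrices and can be computed to any accuracy. Enlarging the computed bands by the total error gives \textbf{(S1)}.

In both cases the data are computed from finitely many values of $V$. Our lower bounds therefore also apply to algorithms that read $\Gamma_n^{\spec}$ or $\Phi_n$.

\subsection{Notions of size}

We write $\dimH$, $\ldim$, and $\udim$ for the Hausdorff, lower box-counting, and upper box-counting dimensions, and $\dimB$ for the common value of the last two when they agree. The packing dimension is
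\[
\dimP K=\inf\Big\{\sup_m\udim K_m: K\subset\bigcup_{m\in\N}K_m,\ K_m\text{ bounded}\Big\}.
\]
All four dimensions are bi-Lipschitz invariant. If $K$ is compact and all its non-empty relatively open subsets have the same upper box-counting dimension, then $\dimP K=\udim K$ \cite[Chapter 3]{Falconer}.

We use the following facts about logarithmic capacity \cite[Chapters 3 and 5]{Ransford}. An interval of length $\ell$ has capacity $\ell/4$. A $C$-Lipschitz map multiplies capacity by at most $C$. If $E$ is compact and $\capacity(E)>0$, its equilibrium measure $\mu$ satisfies $\int\log(1/|y-t|)\dd\mu(t)\le\log(1/\capacity(E))$ for all $y$. Finally, for compact sets $E_m\subset[0,1]$,
\begin{equation}\label{eq:subadd}
\frac1{\log(1/\capacity(\bigcup_mE_m))}\le\sum_m\frac1{\log(1/\capacity(E_m))}.
\end{equation}

\subsection{Parameter spaces}

A \emph{parameter space} $X$ is a compact, metrizable, zero-dimensional space, such as $\{0,1\}^\N$. Continuous real functions on $X$ are uniform limits of locally constant ones, and every open subset of $X$ is a countable disjoint union of clopen sets.

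The Borel classes are written in boldface: $\bS^0_1$ consists of the open sets, $\bP^0_k$ of complements of $\bS^0_k$ sets, and $\bS^0_{k+1}$ of countable unions of $\bP^0_k$ sets. We put $\bD^0_k=\bS^0_k\cap\bP^0_k$. A set in one of these classes is \emph{complete} if every subset of $\{0,1\}^\N$ in that class is a continuous preimage of it. A complete $\bS^0_k$ or $\bP^0_k$ set is not in $\bD^0_k$. We use three classical examples \cite[Sections 23.A and 27.A]{Kechris}:
\begin{itemize}
\item the binary sequences with finitely many zeros form a $\bS^0_2$-complete set;
\item the binary $\N\times\N$ matrices in which some row has infinitely many ones form a $\bS^0_3$-complete set;
\item the trees on $\N$ with an infinite branch do not form a Borel set.
\end{itemize}

\section{Upper Bounds Under (S1) and (S2)}\label{sec:upper}

The upper bounds for the numerical quantities in rows 1--6 are proved in \cite[Sections 3 and 5]{CEF}. We obtain those for the decision problems by counting quantifiers.

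Say that a property of $A$ is $\forall_k$ if it can be written with $k$ alternating quantifiers over $\N$, beginning with $\forall$, followed by a relation that an arithmetic algorithm decides. Define $\exists_k$ in the same way. As usual, adjacent quantifiers of the same type can be merged, quantifiers over rationals are allowed, and both classes are closed under finite conjunctions and disjunctions.

\begin{lemma}\label{lem:quant}
Deciding a $\forall_k$ property is a $\Pi_k^A$ problem. Moreover, let $\Xi$ take values in $[0,\infty]$. If computing $\Xi$ lies in $\Sigma_k^A$, then ``$\Xi(A)>q$'' is $\exists_k$, uniformly in $q\in\mathbb Q$. If it lies in $\Pi_k^A$, the same holds for ``$\Xi(A)<q$''.
\end{lemma}

\begin{proof}
Number the variables from the innermost outwards, restrict the $\ell$th variable to $\{1,\dots,n_\ell\}$, and let $\Gamma_{n_k,\dots,n_1}(A)$ be the resulting truth value. Since the outer variables have finite ranges, each successive limit removes one restriction. The last limit is non-increasing. This proves the first claim.

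Next, $\lim_na_n>q$ holds exactly when there are $N$ and a rational $r>q$ such that $a_n<r$ fails for all $n\ge N$. The reverse inequality is symmetric. By induction, strict comparisons with a quantity given by an arithmetic tower of height $h\geq0$ are $\exists_{h+1}$. For a $\Sigma_k^A$-tower, $\Xi(A)>q$ holds exactly when $\Gamma_{n_k}(A)>q$ for some $n_k$, where $\Gamma_{n_k}$ is the result of the first $k-1$ limits. This property is $\exists_k$. The $\Pi_k^A$ case is symmetric.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $i=1$ under \textbf{(S1)} and $i=2$ under \textbf{(S2)}. Below, $q$ and $q'$ are rational.

By Lemma~\ref{lem:quant}, ``more than $q$ components'' and ``measure less than $q$'' are $\exists_i$. Hence being an interval is $\forall_i$, and the properties in row 7 are $\forall_{i+1}$.

Likewise, ``$\dimH>q$'' and ``$\ldim>q$'' are $\exists_{i+1}$. For either dimension, being zero is therefore $\forall_{i+1}$, and being one is $\forall_{i+2}$. Since ``$\udim<q$'' is $\exists_2$, the properties in rows 9 and 10 are $\forall_2$ and $\forall_3$. The box-counting dimension exists exactly when
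\[
\forall q<q':\qquad \ldim\spec(A)>q\quad\text{or}\quad\udim\spec(A)<q',
\]
which is $\forall_{i+2}$.

It remains to treat Cantor spectrum. Let $J$ range over bounded open intervals with rational endpoints. The property ``$J$ meets $\spec(A)$'' is $\exists_1$, since it says that $\Phi_n(z,A)<\dist(z,\R\setminus J)$ for some $n$ and some rational $z$. The spectrum is perfect exactly when each $J$ that meets it contains two disjoint such intervals that meet it. This is $\forall_2$. The property ``$z\notin\spec(A)$'' is $\exists_i$: it reads $\exists n:z\notin\Gamma^{\spec}_n(A)$ under \textbf{(S1)}, and $\exists q>0\ \forall n:\Phi_n(z,A)\ge q$ under \textbf{(S2)}. The spectrum is nowhere dense exactly when every $J$ contains a rational $z\notin\spec(A)$, which is $\forall_{i+1}$.
\end{proof}

\section{Prescribing the Spectrum}\label{sec:inverse}

We first prescribe a sequence of eigenvalues, one for each lattice site. We then obtain suitable sequences by sampling measures with bounded logarithmic potential.

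\subsection{An identity for eigenvectors}

Let $B\subset\Z$ be a finite interval with adjacency matrix $\Delta_B$, and let $H=\varepsilon\Delta_B+\diag(w)$, where $\varepsilon\in\R$ and $w\in\R^B$. Suppose that $H$ has distinct eigenvalues $\xi_j$, $j\in B$, with real orthonormal eigenvectors $\psi_j$. For an interval $I=[a,b]\subset B$ with $a<b$, and a set $S\subset B$ with $\#S=\#I$, define
\[
p_I(S)=\big(\det[\psi_j(n)]_{n\in I,\,j\in S}\big)^2.
\]

\begin{lemma}\label{lem:identity}
The weights $p_I$ form a probability distribution with $\sum_{S\ni j}p_I(S)=\sum_{n\in I}\psi_j(n)^2$. For every $k\in B$,
\begin{equation}\label{eq:identity}
\psi_k(a)\psi_k(b)=\varepsilon^{b-a}\sum_{S\ni k}p_I(S)\prod_{j\in S\setminus\{k\}}\frac1{\xi_k-\xi_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_j$ be the restriction of $\psi_j$ to $I$. For any scalars $c_j$, the Cauchy--Binet formula gives
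\begin{equation}\label{eq:CB}
\det\Big(\sum_{j\in B}c_jv_jv_j^{\top}\Big)=\sum_Sp_I(S)\prod_{j\in S}c_j.
\end{equation}
If all $c_j=1$, the matrix on the left is the identity, so $\sum_Sp_I(S)=1$. Changing one $c_j$ to $2$ makes the left side $1+\|v_j\|^2$, which gives the second claim.

For non-real $z$, let $G(z)$ be the $I\times I$ block of $(z-H)^{-1}$. Its inverse is the Schur complement of the $(B\setminus I)\times(B\setminus I)$ block of $z-H$. The parts of $B\setminus I$ to the left and right of $I$ are not coupled to each other. Hence $G(z)^{-1}$ differs from the $I\times I$ block of $z-H$ only in the entries $(a,a)$ and $(b,b)$. In particular, it is tridiagonal with off-diagonal entries $-\varepsilon$. Cramer's rule now gives $G(z)_{ab}=\varepsilon^{b-a}\det G(z)$. By \eqref{eq:CB}, this says that
\[
\sum_{j\in B}\frac{\psi_j(a)\psi_j(b)}{z-\xi_j}=\varepsilon^{b-a}\sum_Sp_I(S)\prod_{j\in S}\frac1{z-\xi_j}.
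\]
Taking residues at $\xi_k$ proves \eqref{eq:identity}.
\end{proof}

\subsection{Operators with prescribed eigenvalues}

The products in \eqref{eq:identity} suggest the following condition.

\begin{definition}
Let $\kappa\ge1$. A bounded sequence $\xi:\Z\to\R$ is $\kappa$-admissible if
\[
\prod_{j\in S\setminus\{k\}}|\xi_k-\xi_j|\ge\kappa^{-\diam S}\qquad\text{for all finite $S\subset\Z$ and all $k\in S$}.
\]
\end{definition}

In particular, $|\xi_k-\xi_j|\ge\kappa^{-|k-j|}$ for $j\ne k$.

\begin{theorem}\label{thm:inverse}
Let $\kappa\ge1$ and $\lambda\ge8\kappa^2$, and put $\rho=1/(4\kappa)$. For every $\kappa$-admissible $\xi$, there is a unique bounded real sequence $W=W(\xi)$ such that $\ell^2(\Z)$ has a real orthonormal basis $(\psi_k)_{k\in\Z}$ with $H_{\lambda W}\psi_k=\lambda\xi_k\psi_k$ and
\begin{equation}\label{eq:decay}
|\psi_k(n)|\le\rho^{|n-k|}\qquad\text{for all }n,k.
\end{equation}
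The map $W$ commutes with shifts, and for $\kappa$-admissible $\xi$ and $\xi'$,
\begin{equation}\label{eq:contract}
\big\|\big(W(\xi)-\xi\big)-\big(W(\xi')-\xi'\big)\big\|_\infty\le\tfrac12\|\xi-\xi'\|_\infty.
\end{equation}
On uniformly bounded sets of $\kappa$-admissible sequences, $W$ is continuous for pointwise convergence.
\end{theorem}

We switch on the hopping gradually while holding the eigenvalues fixed. As long as \eqref{eq:decay} holds, the distribution $p_I$ is concentrated on sets close to $I$, and \eqref{eq:identity} returns a strictly better bound. So \eqref{eq:decay} can never begin to fail.

\begin{proof}
Since $\rho\le1/4$, a unit vector $\psi_k$ satisfying \eqref{eq:decay} obeys
\begin{equation}\label{eq:dominant}
\sum_{n\ne k}\psi_k(n)^2\le\frac{2\rho^2}{1-\rho^2}\le\frac2{15},\qquad\psi_k(k)^2\ge\frac{13}{15}.
\end{equation}
Fix a finite interval $B$. Call $\varepsilon\in[0,1/\lambda]$ \emph{good} if, for some $w\in\R^B$, the matrix $\varepsilon\Delta_B+\diag(w)$ has real orthonormal eigenvectors $\psi_k$, $k\in B$, with eigenvalues $\xi_k$, that satisfy \eqref{eq:decay} on $B$.

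\emph{Step 1: The bound improves itself.} Let $\varepsilon$ be good, let $n\ne k$ lie in $B$, and let $I$ be the interval with endpoints $n$ and $k$. Put $t(S)=\max_{j\in S}\dist(j,I)$, so that $\diam S\le|n-k|+2t(S)$. For $t\ge1$, at most two sites lie at distance $t$ from $I$. Lemma~\ref{lem:identity} and \eqref{eq:decay} give
\[
\sum_{S:\,t(S)=t}p_I(S)\le\sum_{j:\,\dist(j,I)=t}\ \sum_{m\in I}\psi_j(m)^2\le\frac{2\rho^{2t}}{1-\rho^2}.
\]
By \eqref{eq:identity} and admissibility,
\[
|\psi_k(k)\psi_k(n)|\le(\varepsilon\kappa)^{|n-k|}\Big(1+\frac2{1-\rho^2}\sum_{t\ge1}(\kappa\rho)^{2t}\Big)\le\frac{257}{225}(\varepsilon\kappa)^{|n-k|}.
\]
Since $\varepsilon\kappa\le\rho/2$, it follows from \eqref{eq:dominant} that
\begin{equation}\label{eq:improved}
|\psi_k(n)|\le\tfrac54(\rho/2)^{|n-k|}<\rho^{|n-k|}\qquad(n\ne k).
\end{equation}

\emph{Step 2: Continuation.} The value $0$ is good. At any good value, $w(n)=\sum_k\xi_k\psi_k(n)^2$, so $\|w\|_\infty\le\|\xi\|_\infty$. By compactness, the set of good values is closed.

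At a good value the eigenvalues are simple, so the eigenpairs depend smoothly on $(\varepsilon,w)$ nearby. The derivative of the $k$th eigenvalue with respect to $w(n)$ is $\psi_k(n)^2$. By \eqref{eq:dominant}, this Jacobian matrix is strictly diagonally dominant and hence invertible. The implicit function theorem gives a continuous choice of $w$ that keeps the eigenvalues fixed for nearby $\varepsilon$. The finitely many strict inequalities $|\psi_k(n)|<\rho^{|n-k|}$ in \eqref{eq:improved} persist, and \eqref{eq:decay} is automatic for $n=k$. Thus the good set is also open in $[0,1/\lambda]$, and $1/\lambda$ is good.

\emph{Step 3: Infinite volume.} Take the solutions with $\varepsilon=1/\lambda$ on $B=[-N,N]$. Along a subsequence, all the numbers $w(n)$ and $\psi_k(n)$ converge as $N\to\infty$. The eigenvalue equations and \eqref{eq:decay} pass to the limit. By dominated convergence, so do the relations
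\[
\sum_n\psi_k(n)\psi_l(n)=\delta_{kl},\qquad\sum_k\psi_k(n)^2=1.
\]
The first says that the limiting eigenvectors are orthonormal. The second says that each standard basis vector lies in their closed span. This proves existence.

\emph{Step 4: Comparison.} Let $(W,\psi_k)$ and $(W',\psi'_k)$ be any solutions for $\xi$ and $\xi'$. Write $f=W-W'$ and $g=\xi-\xi'$. Self-adjointness gives
\[
\sum_n\psi_k(n)\psi_k'(n)\big(f(n)-g(k)\big)=0.
\]
By \eqref{eq:dominant}, the coefficient with $n=k$ has modulus at least $13/15$, and the other moduli sum to at most $2/15$. Hence
\[
|f(k)-g(k)|\le\tfrac2{13}\sup_n|f(n)-g(k)|\le\tfrac2{13}\big(\|f-g\|_\infty+2\|g\|_\infty\big).
\]
It follows that $\|f-g\|_\infty\le\frac4{11}\|g\|_\infty$. This proves \eqref{eq:contract} and uniqueness, and uniqueness implies that $W$ commutes with shifts.

Finally, let $\xi^{(m)}\to\xi$ pointwise and boundedly. The argument of Step 3 shows that every subsequence of the corresponding solutions has a further subsequence converging pointwise to a solution for $\xi$. By uniqueness, $W(\xi^{(m)})\to W(\xi)$ pointwise.
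\end{proof}

The spectrum of $H_{\lambda W(\xi)}$ is the closure of $\{\lambda\xi_k:k\in\Z\}$. Applying \eqref{eq:contract} to a shift of $\xi$ gives, for every $h\in\Z$,
\begin{equation}\label{eq:shift}
\sup_n|W(\xi)(n+h)-W(\xi)(n)|\le\tfrac32\sup_n|\xi_{n+h}-\xi_n|.
\end{equation}

\subsection{From measures to eigenvalues}

Let $\mathcal P_M$ be the set of probability measures $\nu$ on $[0,1]$ with
\[
\int\log\frac1{|y-t|}\dd\nu(t)\le M\qquad\forall y\in[0,1].
\]
The integrand is non-negative, and such measures have no atoms.

\begin{lemma}\label{lem:support}
A compact set $K\subset[0,1]$ is locally non-polar if and only if $K=\supp\mu$ for some $M$ and some $\mu\in\mathcal P_M$.
\end{lemma}

\begin{proof}
If $\mu\in\mathcal P_M$, its restriction to any interval centered at a point of $\supp\mu$ is non-zero and has finite energy. So $\supp\mu$ is locally non-polar. Conversely, list the closed rational intervals $J_m$ whose interiors meet $K$, and let $\mu_m\in\mathcal P_{M_m}$ be the equilibrium measure of $K\cap J_m$. The measure $\sum_m2^{-m}(1+M_m)^{-1}\mu_m$ has support $K$ and bounded potential on $[0,1]$, and we normalize it.
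\end{proof}

A \emph{dyadic interval of level $j$} is an interval $[\ell2^{-j},(\ell+1)2^{-j}]\subset[0,1]$ with $\ell\in\Z$. We call a measure \emph{dyadic} if it gives every dyadic interval a dyadic rational mass.

We sample measures along P\"oschel's sequence \cite{Poschel}. Write $n\in\Z$ in its $2$-adic expansion $n=\sum_{j\ge1}n_j2^{j-1}$, whose digits $n_j\in\{0,1\}$ are eventually constant, and set
\begin{equation}\label{eq:u}
u_n=\sum_{j\text{ odd}}n_j2^{-j}+\sum_{j\text{ even}}(1-n_j)2^{-j}.
\end{equation}
The binary digits of $u_n$ eventually alternate, so $u_n$ is not a dyadic rational. The points $u_n$ and $u_m$ lie in the same interval of level $j$ exactly when $2^j$ divides $n-m$, and every dyadic interval contains some $u_n$. Moreover,
\begin{equation}\label{eq:sep}
|u_n-u_m|\ge\frac1{16|n-m|}\qquad(n\ne m).
\end{equation}
To see this, let $2^{j-1}\le|n-m|<2^j$ and suppose that $|u_n-u_m|<2^{-j-3}$. The two points lie on opposite sides of a multiple of $2^{-j}$, so their digits in positions $j+1,j+2,j+3$ are $111$ and $000$. Then $\lfloor n/2^j\rfloor$ and $\lfloor m/2^j\rfloor$ are congruent to $2$ and $5$ modulo $8$, in some order. This is impossible, since they differ by at most one.

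For $\nu\in\mathcal P_M$, define
\[
F_\nu(y)=\nu([0,y]),\qquad Q_\nu(s)=\min\{y:F_\nu(y)\ge s\}\quad(0<s<1),\qquad\xi^\nu_n=Q_\nu(u_n).
\]
The quantile function $Q_\nu$ is increasing, takes values in $\supp\nu$, and pushes Lebesgue measure forward to $\nu$.

\begin{lemma}\label{lem:sample}
Let $\nu\in\mathcal P_M$.
\begin{enumerate}
\item[(i)] The sequence $\xi^\nu$ is $e^{16M}$-admissible, and its range is dense in $\supp\nu$.
\item[(ii)] If all intervals of level $j$ have mass in $2^{-p}\Z$, then $|\xi^\nu_n-\xi^\nu_m|\le2^{-j}$ whenever $2^p$ divides $n-m$.
\item[(iii)] If $\nu$ is dyadic, $\nu_r\in\mathcal P_M$, and $\nu_r(J)\to\nu(J)$ for all dyadic intervals $J$, then $\xi^{\nu_r}\to\xi^\nu$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be finite with $\diam S\geq1$, let $k\in S$, and put $h=1/(16\diam S)$. For $j\in S\setminus\{k\}$, let $I_j$ be the open interval of length $h$ that starts at $u_j$ and extends towards $u_k$. By \eqref{eq:sep}, these intervals are disjoint, and $I_j$ lies between $u_j$ and $u_k$. Monotonicity gives $|Q_\nu(s)-\xi_k^\nu|\le|\xi^\nu_j-\xi^\nu_k|$ for $s\in I_j$. Therefore
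\[
h\sum_{j\in S\setminus\{k\}}\log\frac1{|\xi^\nu_j-\xi^\nu_k|}\le\int_0^1\log\frac1{|Q_\nu(s)-\xi^\nu_k|}\dd s\le M,
\]
which is admissibility. If an open interval meets $\supp\nu$, its preimage under $Q_\nu$ is an interval of positive length and so contains some $u_n$.

(ii) The values $F_\nu(\ell2^{-j})$ lie in $2^{-p}\Z$, while $u_n$ and $u_m$ lie in the interior of one interval of level $p$. Hence, for some $\ell$,
\begin{equation}\label{eq:between}
F_\nu(\ell2^{-j})<u_n<F_\nu((\ell+1)2^{-j}),
\end{equation}
and the same holds for $u_m$. Both $\xi_n^\nu$ and $\xi_m^\nu$ then lie in $[\ell2^{-j},(\ell+1)2^{-j}]$.

(iii) Given $n$ and $j$, the strict inequalities \eqref{eq:between} hold for some $\ell$. They persist for $\nu_r$ when $r$ is large, so $|\xi_n^{\nu_r}-\xi_n^\nu|\le2^{-j}$.
\end{proof}

To use (ii), we must make the measure dyadic. We do this with parameters, as needed in Section~\ref{sec:lower}. A family of measures $(\mu_x)_{x\in X}$ is \emph{continuous} if $x\mapsto\mu_x(J)$ is continuous for every dyadic interval $J$.

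\begin{lemma}\label{lem:round}
Let $(\mu_x)$ be a continuous family in $\mathcal P_M$ over a parameter space $X$. There is a continuous family of dyadic measures $\nu_x\in\mathcal P_{3M}$ with $\supp\nu_x=\supp\mu_x$.
\end{lemma}

\begin{proof}
Let $J$ have level $j$ and halves $J'$ and $J''$. On the open set $O=\{x:\mu_x(J)>0\}$, the ratio $\beta(x)=\mu_x(J')/\mu_x(J)$ is continuous. Decompose the open set $\{x\in O:0<\beta(x)<1\}$ into disjoint clopen subsets of $X$. Approximating on each piece, choose a locally constant function $\gamma$ with dyadic rational values in $(0,1)$ such that
\[
\Big|\log\frac\gamma\beta\Big|\le2^{-j-1},\qquad\Big|\log\frac{1-\gamma}{1-\beta}\Big|\le2^{-j-1}.
\]
Put $\gamma=\beta$ where $\beta\in\{0,1\}$. These bounds make $\gamma$ continuous on all of $O$.

Starting from $\nu_x([0,1])=1$, define $\nu_x(J')=\gamma(x)\nu_x(J)$ and $\nu_x(J'')=(1-\gamma(x))\nu_x(J)$ on $O$, and set both to zero off $O$. The resulting weights are additive dyadic rationals. Since $\sum_{j\ge0}2^{-j-1}=1$, they satisfy
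\[
e^{-1}\mu_x(J)\le\nu_x(J)\le e\,\mu_x(J)
\]
for all dyadic $J$. By induction, $\nu_x(J')$ and $\nu_x(J'')$ are continuous on $O$, and the upper bound makes them continuous at points outside $O$. By martingale convergence, the weights define a probability measure whose density with respect to $\mu_x$ lies in $[e^{-1},e]$. The claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
(i)$\Rightarrow$(ii). By rescaling $\lambda$ and adding a constant to the potential, we may assume that $K\subset[0,1]$. Lemmas~\ref{lem:support} and~\ref{lem:round} give a dyadic measure $\nu\in\mathcal P_M$ with support $K$. For $\lambda\ge8e^{32M}$, put $V=\lambda W(\xi^\nu)$. By Theorem~\ref{thm:inverse} and Lemma~\ref{lem:sample}(i), $\spec(H_V)=\lambda K$. Given $j$, choose $p$ as in Lemma~\ref{lem:sample}(ii). By \eqref{eq:shift}, $V$ is within $\frac32\lambda2^{-j}$ of the $2^p$-periodic sequence that agrees with it on one period. Hence $V$ is limit-periodic.

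(ii)$\Rightarrow$(iii). The uniform closure of the shifts of $V$, with its Haar measure, is an ergodic family whose members all have the same spectrum.

(iii)$\Rightarrow$(i). The density of states measure $\nu$ has the almost sure spectrum as its support. By the Thouless formula, $\int\log|y-t|\dd\nu(t)$ equals the Lyapunov exponent at every $y$ and is therefore non-negative; see \cite{DFbook} for both facts. An affine image of $\nu$ thus belongs to some $\mathcal P_M$, and Lemma~\ref{lem:support} applies.
\end{proof}

The next example gives a large supply of spectra at one fixed coupling.

\begin{example}[Padded trees]\label{ex:trees}
Let $D=\{1,4,9,\dots\}$. A \emph{padded tree} is a non-empty set $T$ of finite binary words, closed under taking prefixes, in which every word has a child, and every word of length $j-1$ with $j\in D$ has both children. Let $K(T)$ be the set of numbers $\sum_j\sigma_j2^{-j}$, where $\sigma$ is an infinite branch of $T$.

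Splitting mass equally among the children of each word defines a \emph{balanced measure} $\nu_T$ with support $K(T)$. It has no atoms. The mass of each interval of level $j$ lies in $2^{-j}\Z$ and is at most $2^{-\lfloor\sqrt j\rfloor}$. Hence, for $y\in[0,1]$,
\[
\int\log\frac1{|y-t|}\dd\nu_T(t)\le\log2\sum_{j\ge0}\nu_T\big([y-2^{-j},y+2^{-j}]\big)\le3\log2\sum_{j\ge0}2^{-\lfloor\sqrt j\rfloor}<13.
\]
So $\nu_T\in\mathcal P_{13}$, the set $K(T)$ is locally non-polar, and $\xi^{\nu_T}$ is $e^{208}$-admissible. With no attempt at economy, we fix
\[
\lambda_0=\lceil32e^{416}\rceil,\qquad L=3\lambda_0.
\]
By Lemma~\ref{lem:sample}(ii) with $p=j$ and by \eqref{eq:shift}, the set $\lambda_0K(T)$ is the spectrum of an operator in $\Omega_1$.\hfill$\blacksquare$
\end{example}

\section{Lower Bounds Under (S1) and (S2)}\label{sec:lower}

\subsection{Hiding a parameter: A transfer principle}

Call a family of potentials $(V_x)_{x\in X}$ over a parameter space \emph{locally determined} if $x\mapsto V_x(n)$ is locally constant for every $n$. Such families connect towers with Borel classes, as in \cite{Colbrook}.

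\begin{lemma}\label{lem:baire}
Let $(V_x)$ be locally determined, with $H_{V_x}\in\Omega$. Let $P\subset X$, and let $C_0,C_1\subset\mathcal M$ be disjoint closed sets. Suppose that $\Xi(H_{V_x})\in C_1$ for $x\in P$ and $\Xi(H_{V_x})\in C_0$ for $x\notin P$. If $k\geq1$ and $P\notin\bD^0_k$, then $\{\Xi,\Omega,\mathcal M,\Lambda\}\notin\Delta_k^G$.
\end{lemma}

\begin{proof}
The output of a general algorithm is locally constant in $x$. A $\Delta_1^G$-tower would thus make $f(x)=\Xi(H_{V_x})$ continuous, and $P$ clopen.

For $k\geq2$, we claim that under any function given by a tower of height $h$, preimages of open sets are $\bS^0_{h+1}$. This is clear for $h=0$. A convergent sequence has its limit in an open set $O$ exactly when, for some $r$, it eventually stays in the closed set $\{y:\dist(y,\mathcal M\setminus O)\ge1/r\}$. The claim follows by induction. A tower of height $k-1$ would therefore put both $P=f^{-1}(\mathcal M\setminus C_0)$ and its complement in $\bS^0_k$.
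\end{proof}

Continuity of $x\mapsto V_x(n)$ would not be enough here, since one exact real value could reveal all of $x$. This matters because $W(\xi)(n)$ depends on the whole sequence $\xi$. We remove the dependence by slightly distorting the energy axis.

For $g:\R\to\R$, write $\|g\|_*=\|g\|_\infty+\mathrm{Lip}(g)$. A \emph{distortion} is a map $\varphi=\mathrm{id}+g$ with $\|g\|_*\le1/2$. It is increasing and satisfies
\[
\tfrac12|y-y'|\le|\varphi(y)-\varphi(y')|\le\tfrac32|y-y'|.
\]
Since $\#S-1\le\diam S$, a distortion maps $\kappa$-admissible sequences to $2\kappa$-admissible ones.

\begin{lemma}\label{lem:hide}
Let $\xi^x:\Z\to[0,1]$, $x\in X$, be $\kappa$-admissible, with each $\xi^x_n$ continuous in $x$. Let $\lambda\ge32\kappa^2$, and let $W$ be the map of Theorem~\ref{thm:inverse} for the constant $2\kappa$. There are distortions $\varphi_x$ such that the family $W(\varphi_x\circ\xi^x)$ is locally determined.
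\end{lemma}

\begin{proof}
For $N\ge0$, we construct functions $g_x^N$, continuous in $x$ for the supremum norm, and locally constant functions $v_n:X\to\R$, such that
\[
\|g_x^N\|_*\le\tfrac12-2^{-N-1},\qquad W(\xi^x+g_x^N\circ\xi^x)(n)=v_n(x)\quad\text{for }|n|<N.
\]
Start with $g_x^0=0$, and suppose that stage $N$ is complete. The points $\xi_n^x$ with $|n|\le N$ are separated by at least $r=\kappa^{-2N}$. The tent functions
\[
b_n^x(y)=\max\{0,1-2|y-\xi_n^x|/r\},\qquad|n|\le N,
\]
are therefore positive on disjoint intervals. Put $\tau=2^{-N-2}/(1+2/r)$. For $t$ in the cube $\mathcal C=[-\tau,\tau]^{2N+1}$, define
\[
g_{x,t}=g_x^N+\sum_{|n|\le N}t_nb_n^x,\qquad\Psi_x(t)=\big(W(\xi^x+g_{x,t}\circ\xi^x)(n)\big)_{|n|\le N}.
\]
Then $\|g_{x,t}-g^N_x\|_*\le2^{-N-2}$, so $\Psi_x(t)$ is well defined. It is jointly continuous in $(x,t)$ by Theorem~\ref{thm:inverse}.

Replacing $t'$ by $t$ changes the argument of $W$ by $\|t-t'\|_\infty$ in norm, and by exactly $t_n-t_n'$ at each site $|n|\le N$. Thus \eqref{eq:contract} shows that $t\mapsto\Psi_x(t)-t$ is $\frac12$-Lipschitz.

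Choose locally constant functions $v_{\pm N}$ within $\tau/2$ of the continuous functions $x\mapsto\Psi_x(0)_{\pm N}$, and let $v(x)=(v_n(x))_{|n|\le N}$. Then $\|v(x)-\Psi_x(0)\|_\infty\le\tau/2$. It follows that
\[
t\mapsto t-\Psi_x(t)+v(x)
\]
is a $\frac12$-contraction of $\mathcal C$ into itself. Its fixed point $t(x)$ is continuous in $x$ and satisfies $\Psi_x(t(x))=v(x)$. We set $g_x^{N+1}=g_{x,t(x)}$.

The functions $g_x^N$ converge in $\|\cdot\|_*$ to some $g_x$ with $\|g_x\|_*\le1/2$. By \eqref{eq:contract}, the distortion $\varphi_x=\mathrm{id}+g_x$ satisfies $W(\varphi_x\circ\xi^x)(n)=v_n(x)$ for all $n$.
\end{proof}

\begin{proposition}[Transfer principle]\label{prop:transfer}
Let $(K_x)_{x\in X}$ be a family of one of the following types.
\begin{itemize}
\item Type 1: $K_x=K(T_x)$ for padded trees $T_x$, and $\{x:\sigma\in T_x\}$ is clopen for each word $\sigma$.
\item Type 2: $K_x$ is the closure of $\bigcup\{E_m:m\geq0,\ x\in O_m\}$, where the $E_m\subset[0,1]$ are locally non-polar compact sets, the $O_m\subset X$ are open, and $O_0=X$.
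\end{itemize}
If the family has type $i$, there are $\lambda\ge\lambda_0$, distortions $\varphi_x$, and a locally determined family $(V_x)$ such that
\[
H_{V_x}\in\Omega_i,\qquad\spec(H_{V_x})=\lambda\varphi_x(K_x)\qquad\forall x\in X.
\]
\end{proposition}

\begin{proof}
We first find $M$ and a continuous family of dyadic measures $\nu_x\in\mathcal P_M$ with supports $K_x$. For type 1, take the balanced measures and $M=13$.

For type 2, choose $\mu_m\in\mathcal P_{M_m}$ with support $E_m$. Choose continuous functions $f_m:X\to[0,1]$ with $\{f_m>0\}=O_m$ and $f_0=1$, and put $c_m=2^{-m}/(1+M_m)$. The measures
\[
\frac{\sum_mc_mf_m(x)\mu_m}{\sum_mc_mf_m(x)}
\]
form a continuous family in $\mathcal P_{2/c_0}$ with supports $K_x$. Now apply Lemma~\ref{lem:round}.

By Lemma~\ref{lem:sample}, the sequences $\xi^x=\xi^{\nu_x}$ satisfy the hypotheses of Lemma~\ref{lem:hide} with $\kappa=e^{16M}$. Take $\lambda=\max\{\lambda_0,32\kappa^2\}$ and $V_x=\lambda W(\varphi_x\circ\xi^x)$. This family is locally determined and has the stated spectra. For $j$ and $p$ as in Lemma~\ref{lem:sample}(ii), the bound \eqref{eq:shift} gives
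\[
|V_x(n)-V_x(m)|\le\tfrac94\lambda2^{-j}\qquad\text{whenever $2^p$ divides $n-m$}.
\]
Hence $V_x$ is limit-periodic. For type 1, we have $p=j$ and $\lambda=\lambda_0$, so $H_{V_x}\in\Omega_1$.
\end{proof}

The sets $K_x$ have no isolated points. Passing from $K_x$ to $\lambda\varphi_x(K_x)$ preserves all four dimensions, the topology, and the property of having measure zero. It remains to choose difficult families of sets.

\subsection{Sets defined by their digits}

For $D\subset S\subset\N$, let
\[
K_S=\Big\{\sum_{j\in S}\sigma_j2^{-j}:\sigma_j\in\{0,1\}\Big\},\qquad s(n)=\#(S\cap[1,n]).
\]
This is the set $K(T)$ for the padded tree of words that vanish outside $S$. Its dimensions are classical (see, for example, \cite{BP}):
\begin{equation}\label{eq:digits}
\dimH K_S=\ldim K_S=\liminf_{n\to\infty}\frac{s(n)}n,\qquad\dimP K_S=\udim K_S=\limsup_{n\to\infty}\frac{s(n)}n.
\end{equation}
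Indeed, $K_S$ is covered by $2^{s(n)}$ intervals of level $n$, and no interval of that level has balanced measure greater than $2^{-s(n)}$. This gives the box-counting dimensions and, by the mass distribution principle, the Hausdorff dimension. Every non-empty relatively open subset of $K_S$ has finitely many translates that cover $K_S$, which gives the packing dimension.

Put $t_0=0$, $t_m=(m+1)!$ for $m\geq1$, and $B_m=\N\cap(t_{m-1},t_m]$. For a sequence $a\in[0,1]^\N$, define
\[
S(a)=D\cup\bigcup_{m\ge1}\big\{j\in B_m:(j\sqrt2\bmod1)<a_m\big\},\qquad K[a]=K_{S(a)}.
\]

\begin{lemma}\label{lem:digits}
For every $a\in[0,1]^\N$,
\[
\dimH K[a]=\ldim K[a]=\liminf_{m\to\infty}a_m,\qquad\dimP K[a]=\udim K[a]=\limsup_{m\to\infty}a_m.
\]
If all $a_m=1$, then $K[a]=[0,1]$. If $a_m=1$ for all large $m$, then $K[a]$ is a finite union of non-degenerate intervals. A family $K[a(x)]$ has type 1 if each $a_m$ is locally constant in $x$, and type 2 if each $a_m$ is lower semicontinuous.
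\end{lemma}

\begin{proof}
By equidistribution, $\#\{j\le n:(j\sqrt2\bmod1)<c\}=cn+o(n)$, uniformly in $c\in[0,1]$. For $n\in B_m$ we have $t_{m-2}+\sqrt n=o(n)$, so
\[
s(n)=a_{m-1}t_{m-1}+a_m(n-t_{m-1})+o(n).
\]
Up to $o(1)$, the ratio $s(n)/n$ lies between $a_{m-1}$ and $a_m$, and equals $a_m$ at $n=t_m$. The formulas now follow from \eqref{eq:digits}. If $a_m=1$, then $B_m\subset S(a)$, which gives the claims about intervals.

The sets $\{x:j\in S(a(x))\}$ are clopen in the locally constant case, so the family has type 1. In the semicontinuous case they are open. Then $K[a(x)]$ is the closure of the union of the sets $K_{D\cup G}$ over finite $G\subset S(a(x))$. Each $K_{D\cup G}$ is locally non-polar by Example~\ref{ex:trees}. The condition $G\subset S(a(x))$ is open in $x$ and always holds for $G=\emptyset$. So the family has type 2.
\end{proof}

We use a different parameter space in each scenario:
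\begin{align*}
i=1:&\qquad X=\{0,1\}^\N,&U_m&=\{x:x_m=1\};\\
i=2:&\qquad X=\{0,1\}^{\N\times\N},&U_m&=\{x:x_{m,n}=1\text{ for some }n\}.
\end{align*}
The sets $U_m$ are clopen for $i=1$ and open for $i=2$. In both cases, define
\[
P_0=\bigcap_mU_m,\qquad P_1=\{x:x\in U_m\text{ for all large }m\},\qquad P_2=P_1^\N\subset X^\N.
\]
The following facts are standard. The middle step of the proof is the movable marker argument from computability theory; see \cite{Soare}.

\begin{lemma}\label{lem:hard}
For $i=1,2$ and $\ell=0,1,2$, we have $P_\ell\notin\bD^0_{i+\ell}$.
\end{lemma}

\begin{proof}
For $i=1$, the set $P_0$ is a single non-isolated point. For $i=2$, it is a dense $G_\delta$ with dense complement, so it is not $F_\sigma$ by Baire's theorem.

We claim that $P_1$ is $\bS^0_{i+1}$-complete. For $i=1$, this was recalled in Section~\ref{sec:prelim}. For $i=2$, take a binary matrix $y$ and read its entries in a fixed order. If the entry read at time $t$ is a one in row $r$, mark the $r$th smallest unmarked integer $m\in\N$ and set $x_{m,t}=1$. Set all other entries of $x$ to zero. The map $y\mapsto x$ is continuous, and $x\in U_m$ exactly when $m$ is eventually marked.

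If row $r$ of $y$ has infinitely many ones, then fewer than $r$ integers stay unmarked forever. Otherwise, the $r$th of them would eventually be the $r$th smallest unmarked integer, and the next one in row $r$ would mark it. If every row has finitely many ones, then for each $r$ there is a time after which the $r$ smallest unmarked integers are never marked. So $x\in P_1$ exactly when some row of $y$ has infinitely many ones. This proves the claim.

Every $\bP^0_{i+2}$ set is a countable intersection of $\bS^0_{i+1}$ sets. Reducing each of these to $P_1$ in a separate coordinate shows that $P_2$ is $\bP^0_{i+2}$-complete.
\end{proof}

\subsection{The finite levels}

In each case below, Lemma~\ref{lem:digits} and Proposition~\ref{prop:transfer} turn a choice of $a(x)$ into a locally determined family in $\Omega_i$. Lemmas~\ref{lem:baire} and~\ref{lem:hard} then give the lower bound. Since $\Omega_1\subset\Omega_2$, a lower bound for $\Omega_1$ also holds for $\Omega_2$.

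\begin{proof}[Proof of the lower bounds in rows 1, 2, and 4]
Let $a_m$ be the indicator function of $U_1\cap\dots\cap U_m$. For $x\in P_0$, the spectrum is an interval of length at least $\lambda/2$. For $x\notin P_0$, it is a perfect set of box-counting dimension zero, so it has measure zero and infinitely many components. None of these problems therefore lies in $\Delta_i^G$.

For $i=1$, the sequences $a$ and $1-a$ give families whose box-counting dimensions are the indicator functions of $P_0$ and $X\setminus P_0$. The first is not lower semicontinuous, and the second is not upper semicontinuous. A non-decreasing limit of locally constant functions is lower semicontinuous, and a non-increasing one is upper semicontinuous. Hence row 4 is not in $\Sigma_1^G\cup\Pi_1^G$.
\end{proof}

\begin{proof}[Proof of the lower bounds in rows 5--9]
Let $a_m$ be the indicator function of $U_m$. For $x\in P_1$, the spectrum is a finite union of non-degenerate intervals. For $x\notin P_1$, it is a perfect set with $\dimH=\ldim=0$, and hence a Cantor set of measure zero. So the problems in rows 5, 7, and 8 are not in $\Delta^G_{i+1}$.

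Now take $i=1$ and use $1-a$. The upper box-counting dimension is $0$ on $P_1$ and $1$ elsewhere. So rows 6 and 9 are not in $\Delta_2^G$.
\end{proof}

\begin{proof}[Proof of the lower bounds in rows 10 and 11]
For $x=(x^1,x^2,\dots)\in X^\N$, set
\[
a_{2m-1}(x)=1,\qquad a_{2m}(x)=\min_{1\leq r\le m}\Big(1-\frac1r\mathbf 1_{X\setminus U_m}(x^r)\Big).
\]
These functions are locally constant for $i=1$ and lower semicontinuous for $i=2$. If $x^r\notin P_1$ for some $r$, then $a_{2m}\le1-1/r$ infinitely often. If $x\in P_2$, then for each $R$ we eventually have $a_{2m}\ge1-1/R$. Thus $\limsup a_m=1$ always, while $\liminf a_m=1$ exactly on $P_2$. Each question in row 11 has answer yes exactly on $P_2$, and so is not in $\Delta^G_{i+2}$.

For $i=1$, the sequence $1-a$ gives upper box-counting dimension zero exactly on $P_2$. So row 10 is not in $\Delta_3^G$.
\end{proof}

Capacity needs different examples.

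\begin{proof}[Proof of the lower bounds in row 3]
By Example~\ref{ex:trees}, some $H_V\in\Omega_1$ has spectrum $[0,\lambda_0]$, which has capacity $\lambda_0/4>1$. Its periodic approximations $H_{V^{(j)}}$ from Section~\ref{sec:prelim} also lie in $\Omega_1$. Indeed, if $2^k$ divides $n-m$, then the representatives of $n$ and $m$ modulo $2^j$ are equal when $k\ge j$ and congruent modulo $2^k$ otherwise. Periodic Schr\"odinger operators have spectra of capacity one \cite{Simon}. With $V^{(\infty)}=V$, we obtain a locally determined family over $\N\cup\{\infty\}$. Since $\{\infty\}$ is not open, capacity is not in $\Delta_1^G$ on $\Omega_1$.

For $i=2$, list the rationals in $[0,1]$ as $q_0,q_1,\dots$. Choose non-degenerate closed intervals $E_m\subset[0,1]$ with $q_m\in E_m$ and $\capacity(E_m)\le\exp(-8\cdot2^m)$. Form the type 2 family with $O_0=X$ and $O_m=U_1\cap\dots\cap U_m$. For $x\in P_0$, we have $K_x=[0,1]$, so the spectrum has capacity at least $\lambda/8$. For $x\notin P_0$, the set $K_x$ is a finite union of the $E_m$, and \eqref{eq:subadd} gives $\capacity(K_x)\le e^{-4}$. The spectrum then has capacity at most $\frac32e^{-4}\lambda<\lambda/16$. Hence capacity is not in $\Delta_2^G$ on $\Omega_2$.
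\end{proof}

\subsection{No tower computes the packing dimension}

The next result gives row 12 and completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:packing}
There are a parameter space $X$, a non-Borel set $P\subset X$, and a locally determined family $(V_x)$ with $H_{V_x}\in\Omega_1$, such that $\dimP\spec(H_{V_x})$ equals $1$ for $x\in P$ and $0$ for $x\notin P$. Consequently, no tower of general algorithms of finite height computes the packing dimension of the spectrum on $\Omega_1$, even if the answer is promised to be $0$ or $1$.
\end{theorem}

\begin{proof}
Let $X$ be the space of collections $x$ of finite subsets of $\N$ that contain $\emptyset$ and are closed under deleting the largest element. With the product topology, this is a parameter space. Let $P$ consist of those $x$ for which there is an infinite set $R\subset\N$ with $R\cap[1,m]\in x$ for all $m$. Recording a finite set by its successive differences identifies $X$ with the non-empty trees on $\N$, and $P$ with those having an infinite branch. Hence $P$ is not Borel.

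For a finite or infinite binary word $\sigma$, define
\[
R(\sigma)=\{m:\sigma_j=1\text{ for some }j\in B_m\setminus D\},
\]
and let $T_x$ be the set of finite words with $R(\sigma)\in x$. Passing to a prefix replaces $R(\sigma)$ by an initial segment. Appending a zero, or appending either digit at a position in $D$, leaves it unchanged. Thus $T_x$ is a padded tree, and the family $K(T_x)$ has type 1.

Suppose that $x\notin P$. Every infinite branch $\sigma$ of $T_x$ has $R(\sigma)$ finite, and so has only finitely many ones outside $D$. Hence $K(T_x)$ is covered by countably many translates of $K_D$. Since $\udim K_D=0$, we get $\dimP K(T_x)=0$.

Suppose that $x\in P$, with witness $R$. For each $m\in R$, choose $j_m\in B_m\setminus D$, and put
\[
S=D\cup\bigcup_{m\in R}\big(B_m\setminus\{j_m\}\big).
\]
Any sequence with ones at the positions $j_m$, arbitrary digits on $S$, and zeros elsewhere is a branch of $T_x$. So $K(T_x)$ contains a translate of $K_S$. The set $S$ has upper density one, and \eqref{eq:digits} gives $\dimP K(T_x)=1$.

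Proposition~\ref{prop:transfer} now provides the potentials, and Lemma~\ref{lem:baire} applies for every $k$.
\end{proof}

\subsection{Higher-dimensional lattices}

For $d\ge2$, let $\Omega_2^{(d)}$ be the class of limit-periodic Schr\"odinger operators on $\ell^2(\Z^d)$. Let $\Omega_1^{(d)}$ be the subclass with $|V(n)-V(m)|\le dL2^{-j}$ whenever $n-m\in2^j\Z^d$. We use separable potentials with thin factors, as in \cite{DFG}.

\begin{corollary}\label{cor:Zd}
All the lower bounds of Theorem~\ref{thm:main} outside row 3 hold with $\Omega_i^{(d)}$ in place of $\Omega_i$.
\end{corollary}

\begin{proof}
By Example~\ref{ex:trees}, choose $H_{V^\circ}\in\Omega_1$ with spectrum $\lambda_0K_D$. Replace each potential $V_x$ above by
\[
V_x(n_1)+V^\circ(n_2)+\dots+V^\circ(n_d).
\]
The new family is locally determined and lies in $\Omega_i^{(d)}$. Its spectra are $\spec(H_{V_x})+Z$, where $Z$ is the sum of $d-1$ copies of $\lambda_0K_D$. Note that $\udim Z=0$.

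Each of the four dimensions satisfies
\[
\dim K\le\dim(K+Z)\le\dim(K\times Z)\le\dim K+\udim Z
\]
by the standard product inequalities \cite[Chapter 7]{Falconer}. So the dimensions are unchanged. Adding $Z$ keeps a perfect set perfect. It also preserves finite unions of non-degenerate intervals, because the components of the sum have lengths bounded below. Finally, $K_D\subset[0,1]$ contains $0$ and $1/2$, so the gaps of $\lambda_0K_D$ have length at most $\lambda_0/2$. Adding $Z$ to an interval of length at least $\lambda_0/2$ therefore gives an interval. These are the only properties used outside row 3.
\end{proof}

\section{Final Remarks and Conjectures}

Limit-periodicity does not save a limit for any problem in Table~\ref{tab}, even when the potential is read exactly. The sharpest contrast is between rows 6 and 12. The upper box-counting dimension takes two limits, whereas its countably stable version, the packing dimension, lies outside the hierarchy.

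\subsubsection*{Conjectures}
Our examples have large coupling, which enters through \eqref{eq:dominant}. We conjecture that Theorem~\ref{thm:main} holds for every $L>0$, and for limit-periodic potentials of arbitrarily small norm. A first step would be to construct small aperiodic limit-periodic potentials whose spectra contain intervals.

\subsubsection*{Extensions}
Two further questions are not settled here.
\begin{itemize}
\item \textbf{Higher dimensions:} The identity \eqref{eq:identity} uses tridiagonality. We do not know whether every locally non-polar set has a dilate that is a limit-periodic spectrum on $\Z^d$, or whether row 3 is sharp on $\Omega_i^{(d)}$.
\item \textbf{Finitely many values:} Quasicrystal potentials typically take only finitely many values. It would be interesting to know whether the packing dimension still has infinite SCI for potentials drawn from minimal subshifts over a finite alphabet.
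\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{Avila} A. Avila, On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators, \emph{Comm. Math. Phys.} 288 (2009), 907--918.
\bibitem{AJ} A. Avila and S. Jitomirskaya, The Ten Martini Problem, \emph{Ann. of Math.} 170 (2009), 303--342.
\bibitem{BJK} S. Becker, S. Jitomirskaya, and I. Krasovsky, Hidden singularity and fractal dimensions for extended Harper operators, arXiv:2610.35822.
\bibitem{BCHNS} J. Ben-Artzi, M. J. Colbrook, A. C. Hansen, O. Nevanlinna, and M. Seidel, Computing spectra: On the Solvability Complexity Index hierarchy and towers of algorithms, arXiv:1508.03280.
\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.
\bibitem{Colbrook} M. J. Colbrook, On the computation of geometric features of spectra of linear operators on Hilbert spaces, \emph{Found. Comput. Math.} 24 (2024); arXiv:1908.09598.
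\bibitem{CC} M. J. Colbrook and G. Coote, Sharp computational bounds for spectral types of Schr\"odinger operators, arXiv:2609.08945.
\bibitem{CEF} M. J. Colbrook, M. Embree, and J. Fillman, Computing spectral size: Rigorous algorithms and the limits of computation, arXiv:2407.20353.
\bibitem{Craig} W. Craig, Pure point spectrum for discrete almost periodic Schr\"odinger operators, \emph{Comm. Math. Phys.} 88 (1983), 113--131.
\bibitem{DFLip} D. Damanik and J. Fillman, Limit-periodic Schr\"odinger operators with Lipschitz continuous IDS, arXiv:1801.01867.
\bibitem{DFbook} D. Damanik and J. Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators: I. General Theory}, American Mathematical Society, 2022.
\bibitem{DFG} D. Damanik, J. Fillman, and A. Gorodetski, Multidimensional almost-periodic Schr\"odinger operators with Cantor spectrum, arXiv:1809.02720.
\bibitem{DG} D. Damanik and Z. Gan, Limit-periodic Schr\"odinger operators with uniformly localized eigenfunctions, arXiv:1003.1695.
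\bibitem{DJS} R. G. Downey, C. G. Jockusch, and P. E. Schupp, Asymptotic density and computably enumerable sets, \emph{J. Math. Log.} 13 (2013).
\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 3rd ed., Wiley, 2014.
\bibitem{Hansen} A. C. Hansen, On the Solvability Complexity Index, the $n$-pseudospectrum and approximations of spectra of operators, \emph{J. Amer. Math. Soc.} 24 (2011), 81--124.
\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{MV} A. Marcone and M. Valenti, Effective aspects of Hausdorff and Fourier dimension, arXiv:2108.06941.
\bibitem{MM} P. Mattila and R. D. Mauldin, Measure and dimension functions: Measurability and densities, \emph{Math. Proc. Cambridge Philos. Soc.} 121 (1997), 81--100.
\bibitem{Poschel} J. P\"oschel, Examples of discrete Schr\"odinger operators with pure point spectrum, \emph{Comm. Math. Phys.} 88 (1983), 447--463.
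\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{Simon} B. Simon, Equilibrium measures and capacities in spectral theory, \emph{Inverse Probl. Imaging} 1 (2007), 713--772.
\bibitem{Soare} R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.
\bibitem{Sorg} C. Sorg, Endpoint Koopman spectral computation: $L^1$ residual bounds, $L^\infty$ instability, and point-spectral SCI calibration families, arXiv:2601.12044.
\bibitem{Suto} A. S\"ut\H{o}, Singular continuous spectrum on a Cantor set of zero Lebesgue measure for the Fibonacci Hamiltonian, \emph{J. Stat. Phys.} 56 (1989), 525--531.
\end{thebibliography}

\end{document}
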